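\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\CElg}{\mathbf{CElg}_{\#}(\mathbf{C})}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\blk}{\mathbin{\scriptstyle\blacksquare}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\out}{\operatorname{\mathsf{out}}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\by}[1]{\text{/\!/ #1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{Complete Elgot Algebras and Coalgebraic Resumptions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The final coalgebras of a \emph{parametrized monad} form a monad, whose main
instances are the \emph{coalgebraic resumption monads}. Goncharov, Milius and
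Rauch showed that its Eilenberg-Moore algebras are exactly the \emph{complete
Elgot algebras}, and used this to describe \emph{complete Elgot monads} by
their algebras. We give a short proof of their theorem in its full generality.
One lemma, which splits a solution of a composite equation into its two parts,
yields the monad and all the identities we need about it. The axioms of
complete Elgot algebras then translate into the Eilenberg-Moore laws by
equivalences, so that both directions are proved at once. We also give short
proofs of their characterizations of free complete Elgot algebras and of
complete Elgot monads, correcting the range of a quantifier in the latter.
\end{abstract}

\section{Introduction}
Monads serve semantics in two capacities: they present algebraic
theories~\cite{Lawvere63}, and they model computational
effects~\cite{Moggi91}. \emph{Iteration} can be studied from either side. Its
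equational theory goes back to Elgot~\cite{Elgot75} and to Bloom and
\'Esik~\cite{BloomEsik93}, and its monadic form is the notion of a
\emph{complete Elgot monad}~\cite{AMV10,GRS15}.

An iterative computation with effects in a monad $T$ and observable actions
described by a functor $\Sigma$ unfolds into an element of the final coalgebra
\begin{equation}\label{eq:res}\tag{$\bigstar$}
  FA=\nu\gamma.\,T(A+\Sigma\gamma).
\end{equation}
These objects form the \emph{coalgebraic resumption monad}. More generally,
$T(A+\Sigma X)$ may be replaced by any \emph{parametrized monad} $A\hash X$ in
the sense of Uustalu~\cite{Uustalu03}. The first main theorem of Goncharov,
Milius and Rauch~\cite{GMR16} identifies the Eilenberg-Moore algebras of $F$
with \emph{complete Elgot algebras}, that is, algebras in which recursive
equations have chosen solutions subject to two axioms. The smallest
interesting case already shows why.

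\begin{example}
Let $T$ and $\Sigma$ be the identity on sets. A map $e:X\to A+X$ is a loop with
states in $X$ and results in $A$. Here $FA=\mathbb{N}\times A+\{\infty\}$: from a
given state, the loop either returns a result after some number of repetitions
or runs forever. A rule that assigns values in $A$ to all loops, invariantly
under maps of loops, can depend only on this behaviour. It is therefore a map
$\chi:FA\to A$. The rule respects running one loop after another precisely when
\[
  \chi(n+n',a)=\chi(n,\chi(n',a))
  \qquad\text{and}\qquad
  \chi(\infty)=\chi(n,\chi(\infty)),
\]
and this is the multiplication law of an Eilenberg-Moore algebra.
\end{example}

For $A\hash X=A+\Sigma X$ the theorem is due to Ad\'amek, Milius and
Velebil~\cite[Section~5]{AMV06}, who first determine the free complete Elgot
algebras and then prove monadicity. For parametrized monads, the shortest proof
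known to us is that of~\cite{GMR16}. It imports the monad structure and
primitive corecursion from~\cite{Uustalu03} and develops a two-argument
corecursion operator in three lemmas. It then constructs a functor in each
direction, verifies the axioms for each, and checks that the two are inverse.

Our proof rests on two observations. First, the solutions of a composite
equation can be described in an \emph{arbitrary} algebra, by a three-line
calculation (Lemma~\ref{lem:split}). Applied to $FA$, this shows at once that
solutions there are unique, and uniqueness does all the work of the corecursion
calculus. Second, as in the example, iteration operators correspond to
morphisms $\chi:FA\to A$ \emph{before} any algebra structure is given. Each
remaining axiom is then equivalent to its instance at a final coalgebra, so
there is no second direction to verify. Apart from Lambek's lemma and textbook
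facts on monads, nothing is assumed, not even that $F$ is a monad.

Both observations have precedents. For endofunctors, one implication of
Lemma~\ref{lem:split}(ii) is the calculation by which \cite[Section~2]{AMV06}
shows that unique solutions are compositional, and deriving the monad from
unique solutions is the approach of Milius~\cite{Milius05}. For parametrized
monads, uniqueness is proved in~\cite{GMR16}, but as a consequence of the
theorem on free algebras; identity~\eqref{eq:seq} below also occurs there, in
terms of the corecursion operator. The correspondence between functorial
operators and morphisms out of a final coalgebra is the argument that Ad\'amek,
Haddadi and Milius use for Bloom algebras~\cite[Proposition~3.4]{AHM14}. The
theorems below are those of~\cite{GMR16}; our contribution is the route to them.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:emon} recalls
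complete Elgot monads. Section~\ref{sec:alg} contains the whole proof of the
main result (Theorem~\ref{thm:main}) and states the description of free
complete Elgot algebras (Theorem~\ref{thm:free}). Section~\ref{sec:mon}
characterizes complete Elgot monads by a similar translation
(Theorems~\ref{thm:weak} and~\ref{thm:codiag}). Two proofs, neither needed for
Theorem~\ref{thm:main}, are in the appendix.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\BC$ is a category with finite coproducts, with injections $\inl$,
$\inr$, copairing $[f,g]$ and codiagonal $\nabla=[\id,\id]$. Composition is
written as juxtaposition and binds more tightly than any infix operation.
Indices are dropped when the types determine them.

A monad~\cite{MacLane71} can be specified as a \emph{Kleisli triple}
$(T,\eta,(-)^\star)$, subject to $\eta^\star=\id$, $k^\star\eta=k$ and
$l^\star k^\star=(l^\star k)^\star$. Then $Th=(\eta h)^\star$, $\mu=\id^\star$ and
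$k^\star=\mu\,Tk$. We write $f\diamond g=f^\star g$ for Kleisli composition and
$f\oplus g=[(T\inl)f,(T\inr)g]$ for the coproduct of Kleisli morphisms. The
category $\BC^T$ of \emph{Eilenberg-Moore algebras}, or \emph{$T$-algebras}, has
as objects the pairs $(A,\alpha:TA\to A)$ with $\alpha\eta=\id$ and
$\alpha\mu=\alpha\,T\alpha$.

For coalgebras $e:X\to HX$ and $f:Y\to HY$ of a functor $H$, the notation
$h:e\to f$ means that $h:X\to Y$ is a coalgebra morphism, i.e.\ $fh=(Hh)e$. The
structure of a final coalgebra is called $\out$; it is invertible by Lambek's
lemma. The unique morphism $e\to\out$ is called $\coit e$. Thus
$\coit\out=\id$, and $(\coit f)h=\coit e$ whenever $h:e\to f$.

\section{Complete Elgot Monads}\label{sec:emon}
We use the axiomatization of~\cite{GMR16}. It will be needed only in
Section~\ref{sec:mon}.

\begin{definition}[Complete Elgot monads]
A \emph{complete Elgot monad} is a monad $T$ with an operator taking each
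$e:X\to T(Y+X)$ to some $e^\dagger:X\to TY$, subject to:
\begin{itemize}
\item \emph{fixpoint:} $e^\dagger=[\eta,e^\dagger]\diamond e$;
\item \emph{naturality:} $g\diamond e^\dagger=((g\oplus\eta)\diamond e)^\dagger$
  for $g:Y\to TZ$;
\item \emph{codiagonal:} $(T[\id,\inr]\,g)^\dagger=g^{\dagger\dagger}$ for
  $g:X\to T((Y+X)+X)$;
\item \emph{uniformity:} $f^\dagger h=e^\dagger$ whenever $fh=T(\id+h)\,e$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:maybe}
The maybe monad $TX=X+\{\bot\}$ on sets is a complete Elgot monad~\cite{GRS15}:
$e^\dagger(x)$ is the result of running the loop $e$ from $x$, and is $\bot$ if no
result is reached.
\end{example}

\section{Parametrized Monads, Solutions and Complete Elgot Algebras}
\label{sec:alg}
We first recall the notions that occur in the theorem
from~\cite{Uustalu03,GMR16}.

\begin{definition}[Parametrized monads]
A \emph{parametrized monad} is a bifunctor $\#:\BC\times\BC\to\BC$ with a monad
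structure $(u^X,m^X)$ on each functor $(-)\hash X$, such that $\id\hash s$ is a
monad morphism for every morphism $s$. In particular, for all $k$ and $s$,
\begin{equation}\label{eq:nat}
  (k\hash s)\,u=u\,k,\qquad (k\hash s)\,m=m\,((k\hash s)\hash s).
\end{equation}
\end{definition}
The instance behind~\eqref{eq:res} is $A\hash X=T(A+\Sigma X)$, with
$u=\eta\inl$ and $m=[\id,\eta\inr]^\star$.

\begin{definition}[$\#$-algebras]
A \emph{$\#$-algebra} $(A,a)$ is an algebra $a:A\hash A\to A$ of the monad
$(-)\hash A$, that is, $au=\id$ and $am=a(a\hash\id)$. A morphism
$h:(A,a)\to(B,b)$ is required to satisfy $ha=b(h\hash h)$.
\end{definition}
Given a $\#$-algebra $(A,a)$ and morphisms $k:B\to A$ and $s:X\to A$, put
\[
  \ev{k,s}=a\,(k\hash s):B\hash X\to A.
\]
This evaluates a term with parameters interpreted by $k$ and variables by $s$.
Functoriality of $\#$, the equations~\eqref{eq:nat} and the algebra laws give
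\begin{equation}\label{eq:rules}
  \ev{k,s}(l\hash h)=\ev{kl,sh},\qquad
  \ev{k,s}\,u=k,\qquad
  \ev{k,s}\,m=\ev{\ev{k,s},s}.
\end{equation}

An \emph{equation} with parameters in $B$ is a coalgebra $f:Y\to B\hash Y$. For
$k:B\to A$ and $g:X\to Y\hash X$ we form the equations
\begin{align*}
  k\bullet f&=(k\hash\id)\,f&&:Y\to A\hash Y,\\
  f\blk g&=m\,\bigl((\id\hash\inl)f\hash\inr\bigr)\,[u,g]&&:Y+X\to B\hash(Y+X).
\end{align*}
Clearly $l\bullet(k\bullet f)=lk\bullet f$, and $h:e\to f$ implies
$h:k\bullet e\to k\bullet f$. By~\eqref{eq:nat},
$k\bullet(f\blk g)=(k\bullet f)\blk g$. A \emph{solution} of $e:X\to A\hash X$ in
a $\#$-algebra $(A,a)$ is a morphism $s:X\to A$ with $s=\ev{\id,s}\,e$. Hence
\[
  s\text{ solves }k\bullet f\quad\iff\quad s=\ev{k,s}\,f.
\]

\begin{definition}[Complete Elgot algebras]
A \emph{complete Elgot algebra} $(A,a,\dagger)$ is a $\#$-algebra with an
operator taking each $e:X\to A\hash X$ to some $e^\dagger:X\to A$, subject to:
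\begin{itemize}
\item \emph{solution:} $e^\dagger$ solves $e$;
\item \emph{functoriality:} $f^\dagger h=e^\dagger$ whenever $h:e\to f$;
\item \emph{compositionality:}
  $(f\blk g)^\dagger\inr=(f^\dagger\bullet g)^\dagger$ for $f:Y\to A\hash Y$ and
  $g:X\to Y\hash X$.
\end{itemize}
The morphisms $(A,a,\dagger)\to(B,b,\ddagger)$ of the category $\CElg$ are those
$h:A\to B$ that \emph{preserve iteration}: $he^\dagger=(h\bullet e)^\ddagger$ for
all $e$.
\end{definition}

The following lemma contains the only calculation with $\blk$ that the main
theorem requires.

\begin{lemma}[Splitting]\label{lem:split}
Let $(A,a)$ be a $\#$-algebra, $k:B\to A$, $f:Y\to B\hash Y$ and
$g:X\to Y\hash X$.
\begin{enumerate}
\item Let $s$ solve $k\bullet f$. Then $sh$ solves $k\bullet e$ for every
  $h:e\to f$, and $ls$ solves $lk\bullet f$ for every $\#$-algebra morphism $l$
  out of $A$.
\item $[p,q]$ solves $k\bullet(f\blk g)$ iff $p$ solves $k\bullet f$ and $q$
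  solves $p\bullet g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $sh=\ev{k,s}(\id\hash h)e=\ev{k,sh}e$ and
$ls=l\ev{k,s}f=\ev{lk,ls}f$.

(ii) Let $s=[p,q]$. By~\eqref{eq:rules},
\begin{align*}
  \ev{k,s}\,(f\blk g)
  &=\ev{\ev{k,s},s}\,\bigl((\id\hash\inl)f\hash\inr\bigr)\,[u,g]\\
  &=\ev{\ev{k,p}f,\,q}\,[u,g]\\
  &=\bigl[\ev{k,p}f,\ \ev{\ev{k,p}f,\,q}\,g\bigr].
\end{align*}
This equals $[p,q]$ iff $p=\ev{k,p}f$ and $q=\ev{p,q}g$.\qed
\end{proof}

Suppose that $Y\hash(-)$ has a final coalgebra $\out:FY\to Y\hash FY$. Its
codomain is the free algebra on $Y$ of the monad $(-)\hash FY$. Transporting
that structure along $\out$ makes $FY$ a $\#$-algebra. Its structure and its
insertion of generators are
\[
  \varphi=\out^{-1}m\,(\out\hash\id):FY\hash FY\to FY,\qquad
  \eta=\out^{-1}u:Y\to FY.
\]
Since $m(u\hash\id)=\id$, we have $\ev{\eta,\id}=\out^{-1}$.

\begin{proposition}[Unique solutions]\label{prop:unique}
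Every $e:X\to FY\hash X$ has exactly one solution in $(FY,\varphi)$. For
$f:X\to Y\hash X$, the solution of $\eta\bullet f$ is $\coit f$.
\end{proposition}
\begin{proof}
A morphism $s$ solves $\eta\bullet f$ iff $s=\out^{-1}(\id\hash s)f$, that is, iff
$s=\coit f$. In particular, $\id$ is the only solution of $\eta\bullet\out$. By
Lemma~\ref{lem:split}(ii), the solutions of $\eta\bullet(\out\blk e)$ are
therefore the copairs $[\id,q]$ in which $q$ solves $e$. We have just seen that
$\eta\bullet(\out\blk e)$ has exactly one solution, so there is exactly one
such $q$.\qed
\end{proof}

Assume now that $FY$ exists for all $Y$. For $k:B\to FY$, let $k^\star:FB\to FY$
be the solution of $k\bullet\out$. Written out, its defining equation is
$\out k^\star=m\,(\out k\hash k^\star)\out$, so this is the Kleisli lifting
of~\cite{Uustalu03,GMR16}.

\begin{proposition}[The monad $F$]\label{prop:monad}
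$(F,\eta,(-)^\star)$ is a Kleisli triple, and every $k^\star$ is a $\#$-algebra
morphism. For $h:Y\to A$, $f:Y\to A\hash Y$ and $g:X\to Y\hash X$,
\begin{align}
  \coit(h\bullet g)&=Fh\,(\coit g),\label{eq:map}\\
  \coit(f\blk g)\inr&=\mu\,F(\coit f)\,(\coit g).\label{eq:seq}
\end{align}
\end{proposition}
\begin{proof}
From $k^\star=\ev{k,k^\star}\out$ and~\eqref{eq:rules} we get
\[
  k^\star\eta=\ev{k,k^\star}\,u=k,\qquad
  k^\star\varphi=\ev{k,k^\star}\,m\,(\out\hash\id)
  =\ev{\ev{k,k^\star}\out,\,k^\star}=\ev{k^\star,k^\star}.
\]
The rest follows from Proposition~\ref{prop:unique}. We have
$\eta^\star=\coit\out=\id$. By Lemma~\ref{lem:split}(i), $l^\star k^\star$ solves
$l^\star k\bullet\out$ and so equals $(l^\star k)^\star$. By the same lemma,
\[
  k^\star(\coit g)\text{ is the solution of }k\bullet g
  \qquad\text{for every }k:Y\to FA.
\]
For $k=\eta h$ this is~\eqref{eq:map}. For $k=\coit f$ it gives~\eqref{eq:seq},
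because $\coit(f\blk g)\inr$ solves $(\coit f)\bullet g$ by
Lemma~\ref{lem:split}(ii).\qed
\end{proof}

We come to the main theorem.

\begin{theorem}[\cite{GMR16}]\label{thm:main}
Let $\#$ be a parametrized monad for which all $FY=\nu\gamma.\,Y\hash\gamma$
exist. Then $\BC^F$ and $\CElg$ are isomorphic. The isomorphism is the identity
on morphisms, and it relates $(A,\chi)$ and $(A,a,\dagger)$ by
\[
  a=\chi\out^{-1}(\id\hash\eta),\qquad
  e^\dagger=\chi\,(\coit e),\qquad
  \chi=\out^\dagger.
\]
\end{theorem}
\begin{proof}
\emph{Functoriality.} Fix an object $A$. For any $\chi:FA\to A$, the operator
$e^\dagger=\chi\,(\coit e)$ is functorial and has $\out^\dagger=\chi$. Any
functorial operator satisfies $e^\dagger=\out^\dagger(\coit e)$, because
$\coit e:e\to\out$. So functorial operators on $A$ correspond bijectively to
morphisms $\chi:FA\to A$. We translate the other conditions along this
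bijection.

\smallskip\noindent
\emph{Compositionality.} Put $w=F(\coit f)\,(\coit g)$. By~\eqref{eq:seq}
and~\eqref{eq:map},
\[
  (f\blk g)^\dagger\inr=\chi\,\mu\,w,\qquad
  (f^\dagger\bullet g)^\dagger=\chi\,(F\chi)\,w.
\]
For $f=\out_A$ and $g=\out_{FA}$ we have $w=\id$. Hence compositionality is
equivalent to $\chi\mu=\chi\,F\chi$, which we assume in the next step.

\smallskip\noindent
\emph{Solution.} For a morphism $a:A\hash A\to A$, the solution axiom reads
$\chi\,(\coit e)=a\,(\id\hash\chi)\out\,(\coit e)$. It holds for all $e$ iff it
holds for $e=\out$, that is, iff
\begin{equation}\label{eq:sol}
  \chi\out^{-1}=a\,(\id\hash\chi).
\end{equation}
We claim that $a$ is a $\#$-algebra structure satisfying~\eqref{eq:sol} iff
$\chi\eta=\id$ and $a=\chi\out^{-1}(\id\hash\eta)$, i.e.\ $a=\chi\ev{\eta,\eta}$.
For ``only if'', precompose~\eqref{eq:sol} with $u$ and then with
$\id\hash\eta$. For ``if'', recall that $\mu$ and $F\chi$ are $\#$-algebra
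morphisms by Proposition~\ref{prop:monad}. Therefore
\[
  \chi\,\varphi=\chi\,\mu\,\ev{\eta,\eta}=\chi\,(F\chi)\,\ev{\eta,\eta}
  =\chi\,\ev{\eta\chi,\eta\chi}=a\,(\chi\hash\chi).
\]
Precomposing with $\eta\hash\id$ gives~\eqref{eq:sol}. Postcomposing the two
algebra laws of $\varphi$ with $\chi$ gives, by~\eqref{eq:nat},
\[
  a\,u\,\chi=\chi,\qquad
  a\,m\,((\chi\hash\chi)\hash\chi)=a\,(a\hash\id)\,((\chi\hash\chi)\hash\chi).
\]
Since $\chi\eta=\id$, the right-hand factors $\chi$ and
$(\chi\hash\chi)\hash\chi$ are split epimorphisms and can be cancelled. This
proves the claim, and with it the bijection on objects.

\smallskip\noindent
\emph{Morphisms.} Let $\zeta:FB\to B$ correspond to $\ddagger$, and let
$h:A\to B$. Then $he^\dagger=h\chi\,(\coit e)$, and
$(h\bullet e)^\ddagger=\zeta\,(Fh)\,(\coit e)$ by~\eqref{eq:map}. These agree for
all $e$ iff they agree for $e=\out$, that is, iff $h\chi=\zeta\,Fh$.\qed
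\end{proof}

The splitting lemma also yields the companion result on free algebras, for one
object at a time and without assuming that other final coalgebras exist. Its
second clause is only outlined in~\cite{GMR16}; the appendix proves both.

\begin{theorem}[\cite{GMR16}]\label{thm:free}
Let $Y$ be an object of\/ $\BC$.
\begin{enumerate}
\item If $FY$ exists, then $(FY,\varphi)$ with its unique solutions is a free
  complete Elgot algebra on $Y$, with universal morphism $\eta$.
\item If $(A,a,\dagger)$ is a free complete Elgot algebra on $Y$ with universal
  morphism $i$, then $\ev{i,\id}:Y\hash A\to A$ is invertible, and its inverse
  is a final coalgebra for $Y\hash(-)$.
\end{enumerate}
\end{theorem}

\section{Complete Elgot Monads via Their Algebras}\label{sec:mon}
In this section $(T,\eta,(-)^\star)$ is a monad with multiplication $\mu$, and
$Y\hash X=T(Y+X)$. No final coalgebras are required. Now
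$k\bullet e=T(k+\id)\,e$ and
\[
  f\blk g=[T(\id+\inl)f,\ \eta\inr\inr]\diamond[\eta\inl,g].
\]

\begin{definition}[Weak complete Elgot monads~\cite{GMR16}]
A \emph{weak complete Elgot monad} is defined like a complete Elgot monad, with
the codiagonal axiom replaced by
\begin{equation}\label{eq:weak}
  (f\blk g)^\dagger\inr=f^\dagger\diamond g^\dagger
  \qquad\text{for }f:Y\to T(Z+Y),\ g:X\to T(Y+X).
\end{equation}
\end{definition}

\begin{proposition}[\cite{GMR16}]\label{prop:weak}
Complete Elgot monads satisfy~\eqref{eq:weak}.
\end{proposition}
The proof is in the appendix. The next lemma shows that one axiom of the weak
notion is redundant.

\begin{lemma}\label{lem:nat}
Fixpoint, uniformity and~\eqref{eq:weak} imply naturality.
\end{lemma}
\begin{proof}
Given $g:Y\to TZ$ and $e:X\to T(Y+X)$, let $f=(T\inl)\,g:Y\to T(Z+Y)$. Then
$f^\dagger=g$ by fixpoint, and
$(f\blk e)\inr=T(\id+\inr)\,((g\oplus\eta)\diamond e)$. Uniformity
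and~\eqref{eq:weak} give
$((g\oplus\eta)\diamond e)^\dagger=(f\blk e)^\dagger\inr=g\diamond e^\dagger$.\qed
\end{proof}

\begin{lemma}\label{lem:em}
A morphism $\alpha:TA\to A$ is a $T$-algebra iff $a=\alpha\,T\nabla$ is a
$\#$-algebra.
\end{lemma}
\begin{proof}
The unit laws agree, since $au=\alpha\eta$. Assuming them,
$am=\alpha\,\mu\,Tp$ and $a(a\hash\id)=\alpha\,(T\alpha)\,Tp$, where
$p=[T\nabla,\eta]$ has the section $\inl\,(T\inl)$.\qed
\end{proof}

Call a functor $J:\BC^T\to\CElg$ \emph{coherent} if it is the identity on
morphisms and each $J(A,\alpha)$ has the form $(A,\alpha\,T\nabla,\ddagger)$. If
the resumption monad $\nu\gamma.\,T(-+\gamma)$ exists, then by
Theorem~\ref{thm:main} such a functor makes every $T$-algebra an algebra of that
monad.

\begin{theorem}[\cite{GMR16}]\label{thm:weak}
\begin{enumerate}
\item Weak complete Elgot monad structures $\dagger$ on $T$ correspond
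  bijectively to coherent functors $J$. The operator of $J(A,\alpha)$ is
  $e^\ddagger=\alpha e^\dagger$. Conversely, $e^\dagger=(\eta\bullet e)^\ddagger$,
  computed in $J(TY,\mu)$, for $e:X\to T(Y+X)$.
\item Such a $J$ is an isomorphism onto the full subcategory of those
  $(A,a,\ddagger)$ for which $a$ factors through $T\nabla$ and
  $e^\ddagger=a\,(T\inl)\,e^\dagger$ for all $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a $T$-algebra $(A,\alpha)$ and $k:Y\to A$, let $\bar k=\alpha\,Tk$ be the
$T$-algebra morphism extending $k$. Then $\ev{k,s}=\overline{[k,s]}$ and
$\bar k\,(f\diamond g)=\overline{\bar kf}\,g$. Also $\overline{\id}=\alpha$, and
$\bar\eta=\id$ in the free algebra $(TY,\mu)$.

(i) As before, we match the operators first and the axioms afterwards. Consider
on one side the operators $\dagger$ with $(k\bullet e)^\dagger=(Tk)\,e^\dagger$
for all $k$, which is a special case of naturality. Consider on the other side
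the families of operators $\ddagger$, one on each $T$-algebra, that are
preserved by all $T$-algebra morphisms. Starting from either side and defining
the other by the formula in the statement, we obtain
\begin{equation}\label{eq:dict}
  (k\bullet e)^\ddagger=\bar k\,e^\dagger
  \qquad\text{for all }k:Y\to A,\ e:X\to T(Y+X).
\end{equation}
Starting from $\dagger$ this is immediate, and starting from $\ddagger$ it holds
because $\bar k$ preserves iteration and $\bar k\eta=k$. In turn,
\eqref{eq:dict} implies both formulas (take $k=\id$ and $k=\eta$) and both side
conditions (as $Tk=\overline{\eta k}$, and $h\alpha=\bar h$ for a $T$-algebra
morphism $h$). So the two sides are in bijection.

By~\eqref{eq:dict}, the three algebra axioms for $k\bullet e$ and $k\bullet f$
read
\begin{align*}
  \bar k\,e^\dagger&=\bar k\,([\eta,e^\dagger]\diamond e),&&\by{solution}\\
  \bar k\,f^\dagger h&=\bar k\,e^\dagger\quad\text{for }h:e\to f,
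    &&\by{functoriality}\\
  \bar k\,(f\blk g)^\dagger\inr&=\bar k\,(f^\dagger\diamond g^\dagger).
    &&\by{compositionality}
\end{align*}
These are fixpoint, uniformity and~\eqref{eq:weak}, postcomposed with $\bar k$.
Taking $k=\id$ shows that the monad axioms imply the algebra axioms, and taking
$k=\eta$ shows the converse. Lemmas~\ref{lem:nat} and~\ref{lem:em} complete the
proof of~(i).

(ii) Since $\alpha=\alpha\,(T\nabla)(T\inl)$, the functor $J$ is injective on
objects, and by Lemma~\ref{lem:em} its values are the objects described. For
fullness, let $h:J(A,\alpha)\to J(B,\beta)$ and take $e=T\inl:TA\to T(A+TA)$.
Then $e^\dagger=\id$ by fixpoint, so
$h\alpha=he^\ddagger=(h\bullet e)^\ddagger=\beta\,Th$ by~\eqref{eq:dict}.\qed
\end{proof}

\begin{theorem}[\cite{GMR16}, see Remark~\ref{rem:range}]\label{thm:codiag}
Let $J$ and $\dagger$ correspond as in Theorem~\ref{thm:weak}. Then $(T,\dagger)$
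is a complete Elgot monad iff every $J(A,\alpha)$ satisfies
\begin{equation}\label{eq:codiag}
  (m\,e)^\ddagger=(e^\ddagger)^\ddagger
  \qquad\text{for all }e:X\to(A\hash X)\hash X,
\end{equation}
where the inner iteration is that of $J(T(A+X),\mu)$.
\end{theorem}
\begin{proof}
Let $\hat e=[T\inl,\eta\inr]\diamond e:X\to T((A+X)+X)$. Then
$me=T[\id,\inr]\,\hat e$, and $e^\ddagger=\mu e^\dagger=\hat e^\dagger$ by
naturality. So~\eqref{eq:codiag} says
\[
  \alpha\,(T[\id,\inr]\,\hat e)^\dagger=\alpha\,\hat e^{\dagger\dagger},
\]
which follows from the codiagonal axiom. Conversely, given
$g:X\to T((Y+X)+X)$, take $(A,\alpha)=(TY,\mu)$ and $e=\eta(\eta+\id)\bullet g$,
so that $\hat e=(\eta+\id)\bullet g$. By naturality the two sides become
$\mu\,(T\eta)\,(T[\id,\inr]\,g)^\dagger$ and $\mu\,(T\eta)\,g^{\dagger\dagger}$,
and $\mu\,T\eta=\id$.\qed
\end{proof}

With Proposition~\ref{prop:weak}, it follows that the complete Elgot monad
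structures on $T$ correspond bijectively to the coherent functors whose values
satisfy~\eqref{eq:codiag}.

\begin{remark}\label{rem:range}
The March 2016 version of~\cite{GMR16} states Theorem~\ref{thm:codiag}
with~\eqref{eq:codiag} required of \emph{all} complete Elgot algebras, although
its proof concerns the values of $J$. The ``if'' direction of that statement
follows from ours. Its ``only if'' direction fails. Take the maybe monad of
Example~\ref{ex:maybe}, the free complete Elgot algebra $A=F\emptyset$, and
$X=1$, $e=\eta\inr$. Then $me=\eta\inr$, whose solution $s$ in $A$ satisfies
$\out s=\eta\inr s\neq\bot$. The inner iteration gives $e^\ddagger=\bot$, whose
solution $s'$ in $A$ satisfies $\out s'=\bot$.
\end{remark}

\section{Conclusions and Further Work}
The isomorphism between complete Elgot algebras and Eilenberg-Moore algebras
can be read one axiom at a time. Functoriality says that iteration is given by
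a morphism $FA\to A$, and compositionality is the multiplication law for that
morphism. Given these, the $\#$-algebra structure and the solution axiom amount
to the unit law. The only preparation is the splitting lemma and its two
consequences for final coalgebras. For complete Elgot monads, the free
$T$-algebras play the part that the final coalgebras play here.

Complete Elgot monads also have a later description as delay-cancelling
algebras for the resumption construction, regarded as a monad on
monads~\cite{GSRP19}; we have not examined whether its proof can be shortened
in the same way. Another question concerns Elgot algebras for equations with
restricted carriers~\cite{AMV06,MAU19}. There $\out$ need not be an admissible
equation, so the instance $e=\out$ would have to be replaced by a colimit
argument.

\begin{thebibliography}{99}
\bibitem{AHM14} J.~Ad\'amek, M.~Haddadi, S.~Milius. Corecursive algebras,
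corecursive monads and Bloom monads. \emph{Log.\ Methods Comput.\ Sci.}
10(3:19), 2014.
\bibitem{AMV06} J.~Ad\'amek, S.~Milius, J.~Velebil. Elgot algebras.
\emph{Log.\ Methods Comput.\ Sci.} 2(5:4), 2006.
\bibitem{AMV10} J.~Ad\'amek, S.~Milius, J.~Velebil. Equational properties of
iterative monads. \emph{Inf.\ Comput.} 208, 2010.
\bibitem{BloomEsik93} S.~L.~Bloom, Z.~\'Esik. \emph{Iteration Theories}.
Springer, 1993.
\bibitem{Elgot75} C.~C.~Elgot. Monadic computation and iterative algebraic
theories. In \emph{Logic Colloquium '73}. North-Holland, 1975.
\bibitem{GMR16} S.~Goncharov, S.~Milius, C.~Rauch. Complete Elgot monads and
coalgebraic resumptions. arXiv:1603.02148, March 2016.
\bibitem{GRS15} S.~Goncharov, C.~Rauch, L.~Schr\"oder. Unguarded recursion on
coinductive resumptions. In \emph{Proc.\ MFPS XXXI}, ENTCS 319, 2015.
\bibitem{GSRP19} S.~Goncharov, L.~Schr\"oder, C.~Rauch, M.~Pir\'og. Guarded and
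unguarded iteration for generalized processes. \emph{Log.\ Methods Comput.\
Sci.} 15(3), 2019.
\bibitem{Lawvere63} F.~W.~Lawvere. \emph{Functorial Semantics of Algebraic
Theories}. PhD thesis, Columbia University, 1963.
\bibitem{MacLane71} S.~Mac~Lane. \emph{Categories for the Working
Mathematician}. Springer, 1971.
\bibitem{Milius05} S.~Milius. Completely iterative algebras and completely
iterative monads. \emph{Inf.\ Comput.} 196, 2005.
\bibitem{MAU19} S.~Milius, J.~Ad\'amek, H.~Urbat. On the behaviour of coalgebras
with side effects and algebras with effectful iteration. arXiv:1911.06346, 2019.
\bibitem{Moggi91} E.~Moggi. Notions of computation and monads.
\emph{Inf.\ Comput.} 93, 1991.
\bibitem{Uustalu03} T.~Uustalu. Generalizing substitution.
\emph{RAIRO Theor.\ Inform.\ Appl.} 37(4):315--336, 2003.
\end{thebibliography}

\appendix
\section{Appendix: Remaining Proofs}

\subsection*{Proof of Theorem~\ref{thm:free}}
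Both clauses use the first of the following two lemmas. The second is taken,
with its test equation, from~\cite{GMR16}.

\begin{lemma}\label{lem:ext}
Let $C$ be a $\#$-algebra and $i:Y\to C$ a morphism such that $\ev{i,\id}$ has an
inverse $t:C\to Y\hash C$.
\begin{enumerate}
\item For $f:X\to Y\hash X$, the solutions of $i\bullet f$ are the coalgebra
  morphisms $f\to t$.
\item Let $(A,a,\dagger)$ be a complete Elgot algebra, $k:Y\to A$ and
  $j=(k\bullet t)^\dagger$. Then $ji=k$, and $js=(j\bullet e)^\dagger$ whenever $s$
  solves $e:X\to C\hash X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) holds because $\ev{i,s}f=t^{-1}(\id\hash s)f$. For (ii), $t^{-1}u=i$ gives
$ji=\ev{k,j}\,t\,i=\ev{k,j}\,u=k$. Since $\id$ solves $i\bullet t$,
Lemma~\ref{lem:split}(ii) shows that $[\id,s]$ solves $i\bullet(t\blk e)$. By~(i),
$[\id,s]:t\blk e\to t$. Functoriality and compositionality now give
\[
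  js=(k\bullet t)^\dagger\,[\id,s]\inr=((k\bullet t)\blk e)^\dagger\inr
  =(j\bullet e)^\dagger,
\]
as required.\qed
\end{proof}

\begin{lemma}\label{lem:hom}
Every morphism $h:(A,a,\dagger)\to(B,b,\ddagger)$ of complete Elgot algebras is a
morphism of $\#$-algebras.
\end{lemma}
\begin{proof}
Let $e=(\id\hash\inr)[\id,u]:(A\hash A)+A\to A\hash((A\hash A)+A)$. Since
$\ev{h,[p,q]}\,e=[\ev{h,q},h]$, the only solution of $h\bullet e$ is
$[\ev{h,h},h]$. The same argument for $\id_A$ gives $e^\dagger=[a,\id]$. So
$he^\dagger=(h\bullet e)^\ddagger$ yields $ha=\ev{h,h}=b(h\hash h)$.\qed
\end{proof}

\noindent\textbf{Clause (i).} Let $e^\ddagger$ be the unique solution of $e$ in
$FY$ (Proposition~\ref{prop:unique}). Functoriality and compositionality follow
from the two parts of Lemma~\ref{lem:split} by uniqueness. Given a complete
Elgot algebra $(A,a,\dagger)$ and $k:Y\to A$, Lemma~\ref{lem:ext}(ii) with
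$i=\eta$ and $t=\out$ provides a morphism $j$ of complete Elgot algebras with
$j\eta=k$. Any such morphism $h$ satisfies
$h=h\,(\eta\bullet\out)^\ddagger=(k\bullet\out)^\dagger=j$.

\medskip\noindent\textbf{Clause (ii).} We follow the plan
of~\cite[Section~5]{AMV06} and~\cite{GMR16}, which is to make $B=Y\hash A$ a
complete Elgot algebra. The axioms will follow from a uniqueness property of
solutions in $B$.

Let $r=\ev{i,\id}:B\to A$ and $b=m\,(\id\hash r):B\hash B\to B$. Then $(B,b)$ is a
$\#$-algebra, being the free $((-)\hash A)$-algebra on $Y$ restricted along the
monad morphism $\id\hash r$. A morphism $s$ solves $e:X\to B\hash X$ iff
$s=m\,(\id\hash rs)\,e$. Hence \emph{two solutions of $e$ are equal as soon as
they agree after postcomposition with $r$.} Define
\[
  e^\ddagger=m\,(\id\hash d)\,e,\qquad\text{where }d=(r\bullet e)^\dagger.
\]
By~\eqref{eq:rules}, $rm=\ev{r,\id}$, so $re^\ddagger=\ev{r,d}\,e=d$. Thus
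$e^\ddagger$ solves $e$, and $r$ preserves iteration.

If $h:e\to f$, then $f^\ddagger h$ solves $e$ by Lemma~\ref{lem:split}(i), and
$rf^\ddagger h=(r\bullet f)^\dagger h=(r\bullet e)^\dagger=re^\ddagger$. This proves
functoriality. For compositionality, let $[p,q]=(f\blk g)^\ddagger$.
By~\eqref{eq:nat} and $mu=\id$ we have $\inl:f\to f\blk g$, so $p=f^\ddagger$.
Then $q$ solves $f^\ddagger\bullet g$ by Lemma~\ref{lem:split}(ii), and
\[
  rq=((r\bullet f)\blk g)^\dagger\inr=((r\bullet f)^\dagger\bullet g)^\dagger
  =(rf^\ddagger\bullet g)^\dagger=r\,(f^\ddagger\bullet g)^\ddagger.
\]
Therefore $q=(f^\ddagger\bullet g)^\ddagger$, and $(B,b,\ddagger)$ is a complete
Elgot algebra.

Freeness gives a morphism $t:A\to B$ of complete Elgot algebras with $ti=u$.
From $rti=ru=i$ we get $rt=\id$, again by freeness. By Lemma~\ref{lem:hom},
\[
  tr=t\,a\,(i\hash\id)=b\,(ti\hash t)=m\,(u\hash rt)=m\,(u\hash\id)=\id.
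\]
So $t=r^{-1}$. By Lemma~\ref{lem:ext}(ii), $j=(i\bullet t)^\dagger$ is an
endomorphism of the complete Elgot algebra $A$ with $ji=i$, whence $j=\id$. Now
let $f:X\to Y\hash X$. By Lemma~\ref{lem:ext}(i), $(i\bullet f)^\dagger$ is a
coalgebra morphism $f\to t$. Any $s:f\to t$ satisfies
$s=js=(i\bullet f)^\dagger$ by functoriality. Hence $t$ is final.\qed

\subsection*{Proof of Proposition~\ref{prop:weak}}
This argument is the one in~\cite{GMR16}, included for completeness. All
identities, composites and coproducts are taken in the Kleisli category. For
$f:Y\to Z+Y$ and $g:X\to Y+X$, put $V=Y+X$ and
\[
  f'=(\id+\inl)f:Y\to Z+V,\qquad g'=(\id+\inr)[\inl,g]:V\to Y+V.
\]
Then $w=(f'+\id)\,g'$ satisfies $[\id,\inr]\,w=f\blk g$, so
$(f\blk g)^\dagger=w^{\dagger\dagger}$ by the codiagonal axiom. We have
$(g')^\dagger\inl=\id$ by fixpoint and $(g')^\dagger\inr=g^\dagger$ by uniformity.
Naturality therefore gives $w^\dagger=f'\,[\id,g^\dagger]$. In particular
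$w^\dagger\inl=(\id+\inl)f$, so $w^{\dagger\dagger}\inl=f^\dagger$ by uniformity.
Using fixpoint twice,
\[
  w^{\dagger\dagger}\inr=[\id,w^{\dagger\dagger}]\,f'\,g^\dagger
  =[\id,f^\dagger]\,f\,g^\dagger=f^\dagger g^\dagger,
\]
which is~\eqref{eq:weak}.\qed

\end{document}
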